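\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\HH{{\mathfrak H}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\bX{{\mathbf X}}
\def\wF{\widehat F}
\def\op{{\rm op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Optimal error distribution for stochastic Volterra equations]
{The best possible error distribution in the approximation of stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

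\begin{abstract}
We study all algorithms that approximate a stochastic Volterra equation with kernel
$(t-s)^\alpha$, $\alpha\in(-\frac12,\frac12)$, from $n$ adaptively chosen Wiener integrals.
We prove a convolution theorem: every limit in law of the error, multiplied by
$n^{\alpha+1/2}$, contains an explicit mixed Gaussian term, and there is an algorithm whose limit
consists of this term alone. We also find the exact asymptotics of the minimal mean square error.
The results hold for systems with continuously differentiable Lipschitz coefficients. They follow from a
general theorem on Wiener functionals, which reads the optimal error off the spectrum of the second
Malliavin derivative.
\end{abstract}

\maketitle

\section{Introduction}

The theory of stochastic Volterra equations goes back to Berger and Mizel \cite{BM}. Singular kernels were
treated by Coutin and Decreusefond \cite{CD} and Zhang \cite{Zh}, among others, and are now standard in
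models of rough volatility \cite{ALP}. The basic example is
\begin{equation}\label{basic}
X_t=x_0+\int_0^t(t-s)^\alpha\sigma(X_s)\,dW_s,\qquad t\in[0,T],
\end{equation}
with $\alpha\in(-\frac12,\frac12)$. Put $H=\alpha+\frac12$. The Euler scheme with $n$ steps has an error of
order $n^{-H}$; see Li, Huang and Hu \cite{LHH} and Richard, Tan and Yang \cite{RTY}. Nualart and Saikia
\cite{NS} identified the limit in law of the normalized error, extending the classical theory for diffusions
\cite{JP}. Fukasawa and Ugai \cite{FU} obtained a functional limit theorem for the scheme in which the kernel
is not discretized. Limit theorems for other schemes were given later by Liu, Hu and Gao \cite{LHG} and by
Dai, Zhang and Jin \cite{DZJ}.

Each of these works describes one scheme. Since $n^{-H}$ is very slow for small $H$, one would like to know
how much of the error is caused by the scheme and how much is forced by the equation. The Milstein scheme is
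faster, but it needs iterated stochastic integrals. The Euler scheme, the hybrid scheme \cite{BLP}, series
expansions of the noise and methods with adaptive steps all see the Brownian motion through finitely many
Wiener integrals. We therefore ask which error distributions can be obtained from $n$ Wiener integrals, each of
which may be chosen in view of the previous ones.

The earlier results in this direction bound moments of the error. They start with the work of Clark and Cameron
\cite{CC} on diffusions observed on a grid. M\"uller-Gronbach \cite{MG} found the exact minimal errors for scalar
diffusions when the Brownian motion is evaluated at adaptively chosen times. Dickinson \cite{Di} treated the
second iterated integral, and Davie and Gaines \cite{DG} the heat equation with linear multiplicative noise,
allowing other linear functionals of the noise. Closest to our setting, Neuenkirch and Shalaiko \cite{NSh}
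proved the barrier $n^{-H}$ for a model with Gaussian log-volatility observed on a uniform grid. Their bound comes
from the part of the noise that is independent of the volatility, and \eqref{basic} has no such part. We have not
found in the literature a lower bound of this kind for \eqref{basic}, nor a description of the limit laws of
arbitrary algorithms.

For equation \eqref{basic} our answer is the following. Let $a(s)=\sigma'(X_s)D_sX_T$, where $D$ is the Malliavin
derivative, let $p=1/(\alpha+1)$, and define $\Lambda\ge0$ by
\begin{equation}\label{scalar}
\Lambda^2=\frac{\Gamma(\alpha+1)^2\sin^2(\pi\alpha/2)}{H\pi^{2H+1}}
\left[\Big(\int_0^Ta_+(s)^p\,ds\Big)^{2H+1}+\Big(\int_0^Ta_-(s)^p\,ds\Big)^{2H+1}\right].
\end{equation}
Whatever the algorithm, every limit in law of $n^H$ times its error has the form
\[
\Lambda Z+U,\qquad Z\sim N(0,1)\ \text{independent of }(W,U),
\]
and there is an algorithm for which $U=0$. The minimal root mean square error is
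$(\|\Lambda\|_2+o(1))n^{-H}$. If $\alpha\ne0$, then $\|\Lambda\|_2>0$ unless $\sigma$ is constant or
$\sigma(x_0)=0$, so the rate of the Euler scheme cannot be improved. The statement is modeled on H\'ajek's
convolution theorem in statistics \cite{Ha}, but it requires no regularity of the algorithm.

Let us explain the method. We show that once $o(n)$ increments of $W$ have been observed, $X_T$ is a polynomial of
degree two in the remaining Gaussian variables, up to an error $o(n^{-H})$. The quadratic part is a compression of the
integral operator with kernel $a(s)(s-u)_+^\alpha+a(u)(u-s)_+^\alpha$. The difficulty here is that $D^2X_T$ is a
singular random kernel, as rough as $X$ itself, and we have to isolate the part that governs its small eigenvalues.
The problem for a quadratic polynomial can then be solved exactly. By interlacing, one measurement removes at most one
positive and one negative eigenvalue. It can remove both, because $\xi^2-\eta^2=(\xi+\eta)(\xi-\eta)$ becomes linear
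once $\xi+\eta$ is known, and all linear terms together cost one further measurement. This is why $a_+$ and $a_-$
appear separately in \eqref{scalar}. The eigenvalues that survive are small and numerous, and they produce the
Gaussian variable $Z$. The use of a cheap first stage to learn a random weight, and the treatment of the average cost by
H\"older's inequality, are ideas that we take from \cite{MG}.

The results are stated in Section 2, and Section 3 collects the tools. Section 4 proves the general theorem on Wiener
functionals. It is applied to Volterra equations in Sections 5 and 6. Two technical lemmas are left to the Appendix.

\section{Main results}

Let $W$ be an $m$-dimensional Brownian motion and $\HH=L^2([0,T];\R^m)$. Let $(e_i)_{i\ge1}$ be the Haar basis of
$\HH$, ordered by level, and $\xi_i=\int_0^Te_i\cdot dW$. For a possibly random $h\in\HH$, we write $W(h)$ for the
limit in probability of $\sum_{i\le M}\langle h,e_i\rangle\xi_i$ as $M\to\infty$.

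An \emph{algorithm} starts from a $\sigma$-algebra $\cD_0$ independent of $W$, which allows for randomization. At step
$k\ge1$ it chooses a $\cD_{k-1}$-measurable $h_k\in\HH$ and observes $W(h_k)$, which exists by Lemma \ref{cond}.
We set $\cD_k=\cD_{k-1}\vee\sigma(W(h_k))$. The algorithm stops at a finite stopping time $\nu$ of $(\cD_k)$, called its
\emph{cost}, and returns a $\cD_\nu$-measurable variable $\wF$. Evaluating $W$ at adaptively chosen times is a special
case. For a real random variable $F$, the minimal errors are
\[
\cE_n(F)=\inf\{\|F-\wF\|_2:\nu\le n\},\qquad
\overline{\cE}_n(F)=\inf\{\|F-\wF\|_2:E[\nu]\le n\}.
\]

With the convention $dW^0_s=ds$, consider the equation in $\R^d$
\begin{equation}\label{sve}
X_t=x_0+\sum_{j=0}^m\int_0^tK(t-s)\sigma_j(X_s)\,dW^j_s,\qquad
K(t)={\rm diag}(t_+^{\alpha_1},\dots,t_+^{\alpha_d}).
\end{equation}
Here $\alpha_i\in(-\frac12,\frac12)$, and $t_+^\beta=0$ for $t\le0$. We put
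\[
\alpha=\min_i\alpha_i,\qquad H=\alpha+\tfrac12,\qquad p=\frac1{\alpha+1}=\frac2{2H+1},\qquad
\vartheta=\frac{\pi(\alpha+1)}2 .
\]
The quantities to be approximated are
\begin{equation}\label{F}
F=\varphi(\bX),\qquad \bX=(X_{t_1},\dots,X_{t_J}),\quad t_1,\dots,t_J\in[0,T].
\end{equation}

\medskip\noindent
{\bf (H)} The maps $\sigma_0,\dots,\sigma_m$ are continuously differentiable with bounded derivatives. The real function
$\varphi$ is locally Lipschitz, its gradient has polynomial growth, and it is continuously differentiable on an open
set that contains $\bX$ almost surely.

\medskip
Let $\Phi(t,s)$ be the $d\times d$ matrix that vanishes for $t\le s$ and solves
\begin{equation}\label{Phi}
\Phi(t,s)=K(t-s)+\sum_{j=0}^m\int_s^tK(t-r)\nabla\sigma_j(X_r)\Phi(r,s)\,dW^j_r,\qquad t>s .
\end{equation}
For $1\le j,k\le m$, define
\begin{equation}\label{weight}
v_{jk}=\sum_{i:\,\alpha_i=\alpha}\sigma_k^i\,\partial_i\sigma_j,\qquad
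a_{jk}(s)=\sum_{i=1}^J\nabla_i\varphi(\bX)\,\Phi(t_i,s)\,v_{jk}(X_s),
\end{equation}
where $\nabla_i\varphi$ is the gradient in the $i$th argument, written as a row. The $m\times m$ matrix
$M(s)=e^{-\mathrm i\vartheta}a(s)+e^{\mathrm i\vartheta}a(s)^\top$ is Hermitian. If $M_\pm(s)$ are its positive and
negative parts, we define $\Lambda=\Lambda(F)\ge0$ by
\begin{equation}\label{Lambda}
\Lambda^2=\frac{\Gamma(\alpha+1)^2}{4H\pi^{2H+1}}
\left[\Big(\int_0^T\tr M_+(s)^p\,ds\Big)^{2H+1}+\Big(\int_0^T\tr M_-(s)^p\,ds\Big)^{2H+1}\right].
\end{equation}
For equation \eqref{basic} and $F=X_T$ this is \eqref{scalar}. Our main result describes the limit laws of all
algorithms.

\begin{theorem}\label{main}
Let $F=(F^1,\dots,F^\ell)$ be a vector of variables of the form \eqref{F}, satisfying {\bf (H)}. For each $n$, let
$\wF_n$ be the output of an algorithm with cost $\nu\le n$, and set $\Upsilon_n=n^H(F-\wF_n)$.
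\begin{itemize}
\item[(i)] Suppose that $(W,\Upsilon_n)$ converges in law to $(W,\Upsilon)$ along a subsequence. Then, on an extension
of the probability space,
\[
\Upsilon=\Sigma^{1/2}Z+U,
\]
where $Z$ is a standard Gaussian vector independent of $(W,\Sigma,U)$, and the random covariance matrix $\Sigma$
satisfies $z^\top\Sigma z\ge\Lambda(z\cdot F)^2$ almost surely for each $z\in\R^\ell$. If $\ell=1$, one can take
$\Sigma=\Lambda^2$.
\item[(ii)] If $\ell=1$, then for every $x\ge0$, with $Z\sim N(0,1)$ independent of $W$,
\[
\limsup_{n\to\infty}P(|\Upsilon_n|\le x)\le P(\Lambda|Z|\le x).
\]
\item[(iii)] If $\ell=1$, the algorithms can be chosen so that $(W,\Upsilon_n)$ converges in law to $(W,\Lambda Z)$ and
$E[\Upsilon_n^2]\to E[\Lambda^2]$.
\end{itemize}
\end{theorem}

The second theorem gives the minimal errors.

\begin{theorem}\label{minimal}
Let $F$ be given by \eqref{F} and assume {\bf (H)}. Then
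\[
\lim_{n\to\infty}n^H\cE_n(F)=(E[\Lambda^2])^{1/2},\qquad
\lim_{n\to\infty}n^H\overline{\cE}_n(F)=(E[\Lambda^p])^{1/p}.
\]
\end{theorem}

These limits are positive under simple conditions.

\begin{corollary}\label{cor}
Assume {\bf (H)}.
\begin{itemize}
\item[(i)] For equation \eqref{basic} with $\alpha\ne0$, we have $P(\Lambda(X_T)>0)>0$ if and only if $\sigma$ is not
constant and $\sigma(x_0)\ne0$. Thus either $X_T$ is determined by a single Wiener integral, or no sequence of algorithms
with $\nu\le n$ satisfies $n^H(X_T-\wF_n)\to0$ in probability.
\item[(ii)] For equation \eqref{sve}, let $w_{jk}=v_{jk}$ if $\alpha\ne0$, and $w_{jk}=v_{jk}-v_{kj}$ if $\alpha=0$. If
$P(w_{jk}(X_T)\ne0)>0$ for some $j,k$, then $P(\Lambda(X_T^i)>0)>0$ for some coordinate $i$.
\end{itemize}
\end{corollary}

\noindent{\bf Remark 1}. Take $\alpha_1=0$, $\alpha_2=\alpha<0$, a unit vector $\rho\in\R^2$, and the rough volatility model
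$X^2_t=\int_0^t(t-s)^\alpha dW^1_s$, $X^1_t=\int_0^tf(X^2_s)\,\rho\cdot dW_s$. For $F=X^1_T$, the eigenvalues of $M(s)$ are
\[
f'(X^2_s)\Big(\rho_1\cos\vartheta\pm\sqrt{1-\rho_1^2\sin^2\vartheta}\Big).
\]
If $f$ is not constant, the barrier $n^{-H}$ therefore holds for every correlation, including $\rho_1=\pm1$.

\medskip\noindent{\bf Remark 2}. The constant can be checked on $F=\int_0^1W^1dW^2$, for which $H=\frac12$ and
\eqref{Lambda} gives $\Lambda=1/\pi$. We have $F=\sum_k\zeta_k\zeta'_k/(\pi(k-\frac12))$ with independent standard
Gaussian variables. Observing $\zeta_1,\dots,\zeta_{n-1}$ and then one linear combination of the $\zeta'_k$ gives the
first $n-1$ terms, and the error is equivalent to $1/(\pi\sqrt n)$.

\medskip\noindent{\bf Remark 3}. The cost counts only observations of $W$. The lower bounds thus hold for any amount of
computation, but we do not claim that the algorithm in Theorem \ref{main}(iii), which involves conditional expectations,
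runs faster than the Euler scheme. For $\ell>1$ we do not claim that one algorithm attains the bound in all directions $z$.
When $\Lambda=0$, Theorem \ref{minimal} says only that the minimal errors are $o(n^{-H})$.

\section{Preliminaries}

We write $|\cdot|$ for the norm of a Hilbert space, in particular for the Hilbert--Schmidt norm, $|\cdot|_\op$ for the
operator norm, and $\|Y\|_q=(E|Y|^q)^{1/q}$. Operators on $\HH$ are identified with their kernels, and $P_V$ is the
orthogonal projection onto $V$. Constants $C$ may change from line to line and do not depend on $n$ or $N$.

The letter $N$ always denotes an element of $\{m,2m,4m,\dots\}$. The vectors $e_1,\dots,e_N$ span the functions that are
constant on each of $N/m$ equal cells of $[0,T]$. We let $Q=Q_N$ be the projection onto their orthogonal complement, and
$\cG_N=\sigma(\xi_1,\dots,\xi_N)$.

\subsection{Conditioning on the observations}
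The first lemma is classical; compare \cite[Chapter 6]{TWW}.

\begin{lemma}\label{cond}
Given an algorithm, let $\cD=\cD_\nu$ and $V=\{h_1,\dots,h_\nu\}^\perp$. There is a $\cD$-measurable $\mu\in V^\perp$ such
that, for every $\cD$-measurable $h\in\HH$, the limit $W(h)$ exists and
\[
W(h)=\langle\mu,h\rangle+W(P_Vh).
\]
Conditionally on $\cD$, the restriction of $W$ to $V$ is an isonormal Gaussian process.
\end{lemma}

\begin{proof}
By restricting to $\{\nu=k\}$ we may assume that $\nu=k$ is constant. We show by induction that, given $\cD_k$, the
sequence $(\xi_i)$ has the law of $(\langle\mu,e_i\rangle+W'(P_Ve_i))$, with $W'$ isonormal. This holds for $k=0$.
If it holds for $k$ and $h$ is $\cD_k$-measurable, then $h$ is conditionally deterministic, and the series defining $W(h)$
converges in conditional mean square to $\langle\mu,h\rangle+W'(P_Vh)$. This gives the assertions of the lemma for $k$.
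If $P_Vh_{k+1}=0$, the next observation changes nothing. Otherwise it amounts to observing $W'(f)$, where $f$ is the unit
vector along $P_Vh_{k+1}$. This variable is independent of the restriction of $W'$ to $V\cap f^\perp$, so the claim holds for
$k+1$ with $\mu+W(f)f$ in place of $\mu$.
\end{proof}

\subsection{Quadratic forms}
Let $B$ be a symmetric Hilbert--Schmidt operator on $\HH$. Denote by $\lambda_1^\pm\ge\lambda_2^\pm\ge\cdots$ the positive
eigenvalues of $\pm B$, completed by zeros if there are finitely many, and define $\tau_k(B)\ge0$ by
\[
\tau_k(B)^2=\frac12\sum_{i>k}\big[(\lambda_i^+)^2+(\lambda_i^-)^2\big].
\]
Part (ii) of the next lemma is a case of the interlacing theorem and its converse by Fan and Pall \cite{FP}.

\begin{lemma}\label{tau}
\begin{itemize}
\item[(i)] There are vectors $f_i,f'_i\in\HH$ such that, for every $k$,
\[
B=\frac12\sum_{i\le k}(f_i\otimes f'_i+f'_i\otimes f_i)+B^{(k)},\qquad |B^{(k)}|^2=2\tau_k(B)^2,
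\]
and $|B^{(k)}|_\op\le\sqrt{2/l}\,\tau_l(B)$ whenever $1\le l\le k/2$.
\item[(ii)] $\sqrt2\,\tau_k(B)=\min\{|P_VBP_V|:\codim V\le k\}$.
\item[(iii)] $\tau_{k+l}(B+B')\le\tau_k(B)+\tau_l(B')$ and $\tau_{k+N}(B)\le\tau_k(QBQ)\le\tau_k(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_i^\pm$ be orthonormal eigenvectors for the nonzero eigenvalues $\pm\lambda_i^\pm$, and put
\[
f_i=\sqrt{\lambda_i^+}\,u_i^++\sqrt{\lambda_i^-}\,u_i^-,\qquad
f'_i=\sqrt{\lambda_i^+}\,u_i^+-\sqrt{\lambda_i^-}\,u_i^- .
\]
Then $B^{(k)}$ is the part of the spectral decomposition with indices $i>k$. Since
$l(\lambda_{2l}^\pm)^2\le2\tau_l(B)^2$, we obtain (i). If $\codim V\le k$, the min-max principle gives
$\lambda^\pm_{i+k}(B)\le\lambda_i^\pm(P_VBP_V)\le\lambda^\pm_i(B)$. Hence $|P_VBP_V|^2\ge2\tau_k(B)^2$, and equality holds
for $V=\{f_1,\dots,f_k\}^\perp$. This proves (ii) and the second part of (iii). The first part of (iii) follows from (ii) by
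intersecting two optimal subspaces.
\end{proof}

For a symmetric operator of finite rank $B=\sum_k\beta_kb_k\otimes b_k$, possibly random, we set
$I_2(B)=\sum_k\beta_k(W(b_k)^2-|b_k|^2)$. If $B$ is deterministic, this is the double Wiener--It\^o integral, and
$E[I_2(B)^2]=2|B|^2$. By this identity $I_2$ extends to $\cG_N$-measurable Hilbert--Schmidt operators with $B=QBQ$.

\subsection{Estimates for Volterra equations}
Let $\Av_{u'}$ denote the average over $u'$ in the cell that contains $u$, so that $Qf(u)=\Av_{u'}(f(u)-f(u'))$.
For $\beta\in(-\frac12,\frac12)$, scaling gives
\begin{equation}\label{k1}
\int_\R|(t+v)_+^\beta-t_+^\beta|^2dt=c_\beta|v|^{2\beta+1},
\end{equation}
and consequently
\begin{equation}\label{k2}
\sup_{t\in\R}\int_0^T\Av_{u'}|(t-u)_+^\beta-(t-u')_+^\beta|^2du\le CN^{-2\beta-1}.
\end{equation}
For a process $U$ with values in $\R^d\otimes\mathfrak E$, where $\mathfrak E$ is a separable Hilbert space, put
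\[
\|U\|_{q,0}=\sup_t\|U_t\|_q,\qquad
\|U\|_{q,H}=\|U\|_{q,0}+\sup_{s\ne t}\frac{\|U_t-U_s\|_q}{|t-s|^H}.
\]
Equation \eqref{sve} has a unique continuous solution, and $\|X\|_{q,H}<\infty$ for all $q\ge2$; see
\cite[Section 3]{ALP}. For adapted $U$ we define
\[
(\cL U)_t=\sum_{j=0}^m\int_0^tK(t-r)\nabla\sigma_j(X_r)U_r\,dW^j_r .
\]

\begin{lemma}\label{lin}
Let $q\ge2$. The following estimates hold, with constants independent of $\mathfrak E$.
\begin{itemize}
\item[(i)] If $U$ is adapted, then $\|\int_0^\cdot K(\cdot-r)U_r\,dW_r^j\|_{q,H}\le C\|U\|_{q,0}$ for $0\le j\le m$.
\item[(ii)] If $f$ is adapted and $\|f\|_{q,0}<\infty$, the equation $Y=f+\cL Y$ has a unique adapted solution with
$\|Y\|_{q,0}<\infty$, and $\|Y\|_{q,0}\le C\|f\|_{q,0}$.
\item[(iii)] For any measurable $U$ and $t\in[0,T]$, $\|Q[K(t-\cdot)U_\cdot]\|_q\le CN^{-H}\|U\|_{q,H}$.
\end{itemize}
\end{lemma}

\begin{proof}
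Part (i) follows from \eqref{k1} and the inequalities of Burkholder and Minkowski, with Cauchy--Schwarz for $j=0$.
The same inequalities give $\|(\cL Y)_t\|_q^2\le C\int_0^t(t-r)^{2\alpha}\|Y_r\|_q^2\,dr$. By iteration the norm of
$\cL^k$ is at most $C^k\Gamma(2Hk+1)^{-1/2}$, which proves (ii). For (iii), write
\[
K(t-u)U_u-K(t-u')U_{u'}=K(t-u)(U_u-U_{u'})+(K(t-u)-K(t-u'))U_{u'},
\]
average over $u'$, and use Minkowski's inequality and \eqref{k2}.
\end{proof}

The same iteration solves \eqref{Phi} and gives $\|\Phi(t,s)\|_q\le C(t-s)^\alpha$. In particular
$a\in L^2(\Omega\times[0,T])$. If $w_s$ is an adapted process, possibly with values in a Hilbert space, and with bounded
moments of all orders, then the equation $Y=f+\cL Y$ with the function-valued input $f_t(s)=K(t-s)w_s$ has the solution
\begin{equation}\label{var}
Y_t(s)=\Phi(t,s)w_s .
\end{equation}
Indeed, $w_s$ can be taken inside the integrals in \eqref{Phi}.

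\section{Asymptotically quadratic Wiener functionals}

In this section $H>0$ is arbitrary, $p=2/(2H+1)$, and $F$ is any square integrable function of $W$. We follow
\cite{Nu} for the notation of Malliavin calculus. Expand $F$ in Hermite polynomials of the $\xi_i$, and let $F_k$ be the
part of total degree $k$ in the variables $(\xi_i)_{i>N}$. Then
\begin{equation}\label{chaos}
F=F_0+W(g_N)+\tfrac12I_2(B_N)+R_N,\qquad R_N=\sum_{k\ge3}F_k,
\end{equation}
where $F_0$, $g_N=Qg_N$ and the symmetric operator $B_N=QB_NQ$ are $\cG_N$-measurable. Let $A$ be a random symmetric
operator, measurable with respect to $W$, with $\|A\|_2<\infty$. Set
\[
\delta_N(F,A)=\|R_N\|_2+\|B_N-QAQ\|_2 .
\]
This is a seminorm in the pair $(F,A)$. We say that $F$ is \emph{asymptotically quadratic with principal part $A$} if
$N^H\delta_N(F,A)\to0$. The next lemma shows that the natural candidate for $A$ is $D^2F$, or its most singular part.

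\begin{lemma}\label{delta}
For $F\in\mathbb D^{1,2}$ and $F\in\mathbb D^{2,2}$, respectively,
\begin{align}
\delta_N(F,A)&\le2\|QDF\|_2+\|QAQ\|_2,\label{d1}\\
\delta_N(F,A)&\le2\|Q(D^2F-A)Q\|_2+2\|Q(A-E[A|\cG_N])Q\|_2 .\label{d2}
\end{align}
\end{lemma}

\begin{proof}
We have $\|QDF\|_2^2=\sum_kk\|F_k\|_2^2\ge\|B_N\|_2^2+\|R_N\|_2^2$, which gives \eqref{d1}. Next,
$B_N=E[QD^2FQ|\cG_N]$, and
\[
\|QD^2FQ-B_N\|_2^2=\sum_{k\ge3}k(k-1)\|F_k\|_2^2\ge\|R_N\|_2^2 .
\]
Put $\Delta=Q(D^2F-A)Q$ and $\Delta'=Q(A-E[A|\cG_N])Q$. Then $QD^2FQ-B_N=\Delta-E[\Delta|\cG_N]+\Delta'$ and
$B_N-QAQ=E[\Delta|\cG_N]-\Delta'$. Both have norm at most $\|\Delta\|_2+\|\Delta'\|_2$.
\end{proof}

\begin{theorem}\label{abstract}
Let $F^1,\dots,F^\ell$ be asymptotically quadratic with principal parts $A^1,\dots,A^\ell$. Suppose that, for every
$z\in\R^\ell$, the sequence $n^H\tau_n(z\cdot A)$ converges in $L^2$ to a limit $\Lambda(z\cdot F)$. Then the conclusions of
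Theorem \ref{main} hold, and for $\ell=1$ so do those of Theorem \ref{minimal}.
\end{theorem}

\begin{proof}
We divide the proof into five steps. Superscripts $i$ are omitted when we deal with one component.

\medskip\noindent
{\it Step 1: Reduction to a polynomial.} For fixed $\varepsilon>0$, the largest admissible $N\le\varepsilon n$ exceeds
$\varepsilon n/2$, and so it satisfies $n^H\delta_N\to0$. Letting $\varepsilon$ decrease slowly, we find $N=N(n)\to\infty$
with $N=o(n)$ and $n^H\delta_N(F^i,A^i)\to0$ for all $i$. Let $g$ and $B$ be the compressions of $g_N$ and $B_N$ to the span
of $e_1,\dots,e_{M}$, where $M=M(n)$ is so large that
\begin{equation}\label{G}
G=F_0+W(g)+\tfrac12I_2(B)\quad\text{satisfies}\quad n^H\big(\|F-G\|_2+\|B-QAQ\|_2\big)\to0 .
\end{equation}
Now $B$ is a finite matrix, and its eigenvectors can be chosen measurably. By Lemma \ref{tau}(iii),
\[
\tau_{k+N}(A)-|B-QAQ|\le\tau_k(B)\le\tau_k(A)+|B-QAQ|,
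\]
and the same holds for linear combinations of the components. Therefore
\begin{equation}\label{spec}
n^H\tau_{k_n}(z\cdot B)\to\theta^{-H}\Lambda(z\cdot F)\ \text{ in }L^2
\qquad\text{whenever } k_n/n\to\theta\in(0,\infty).
\end{equation}
It follows that $n^Hl^{-1/2}\tau_l(B^i)\to0$ in $L^2$ if $l=\lfloor\theta n\rfloor$. Letting $\theta$ decrease slowly, we find
$l=l(n)\ge1$ such that
\begin{equation}\label{eps}
l=o(n),\qquad \epsilon_n:=n^H\sqrt{2/l}\,\max_i\tau_l(B^i)\to0\ \text{ in }L^2 .
\end{equation}

\medskip\noindent
{\it Step 2: The optimal algorithm.} Let $\ell=1$ and let $k$ be a $\cG_N$-measurable integer. First observe
$\xi_1,\dots,\xi_N$, which determines $F_0$, $g$, $B$ and the vectors $f_i,f'_i$ of Lemma \ref{tau}(i). Then observe
$y_i=W(f_i)$ for $i\le k$. Finally, observe $y=W(g+\frac12\sum_{i\le k}y_if'_i)$ and return
\[
\wF=F_0+y-\frac12\sum_{i\le k}\langle f_i,f'_i\rangle .
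\]
The cost is $N+k+1$, and
\begin{equation}\label{alg}
G-\wF=\tfrac12I_2(B^{(k)}),\qquad E[(G-\wF)^2|\cG_N]=\tau_k(B)^2 .
\end{equation}
Take $k=n-N-1$. By \eqref{G} and \eqref{spec}, $E[\Upsilon_n^2]\to E[\Lambda^2]$. For large $n$ we have $k\ge2l$, so
$n^H|B^{(k)}|_\op\le\epsilon_n$. Lemma \ref{clt} then gives
\[
E\big[e^{\mathrm itn^H(G-\wF)}\big|\cG_N\big]\to e^{-t^2\Lambda^2/2}\quad\text{in }L^1 .
\]
Any bounded function of finitely many $\xi_i$ is $\cG_N$-measurable for large $n$. Hence $(W,\Upsilon_n)$ converges in law to
$(W,\Lambda Z)$, and Theorem \ref{main}(iii) is proved.

\medskip\noindent
{\it Step 3: What an arbitrary algorithm leaves unknown.} Consider an algorithm that begins by observing $\xi_1,\dots,\xi_N$,
and let $\cD$, $V$, $\mu$ be as in Lemma \ref{cond}. Substituting $W(b)=\langle\mu,b\rangle+W(P_Vb)$ in \eqref{G} yields
\begin{equation}\label{post}
G=c'+W(g')+\tfrac12I_2(P_VBP_V),\qquad g'=P_V(g+B\mu),
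\end{equation}
where $c'$ is $\cD$-measurable. Given $\cD$, the last two terms are centered and orthogonal. An arbitrary algorithm of cost
$\nu$ can be preceded by the observation of $\xi_1,\dots,\xi_N$ without changing its output. Thus Lemma \ref{tau}(ii) shows
that every algorithm satisfies
\begin{equation}\label{low}
\|G-\wF\|_2\ge\|\tau_{N+\nu}(B)\|_2 .
\end{equation}

\medskip\noindent
{\it Step 4: Proof of Theorem \ref{main}(i) and (ii).} We enlarge the given algorithm without changing its output. First
observe $\xi_1,\dots,\xi_N$. Then observe $W(f_1),\dots,W(f_{2l})$ for each of the operators $B^1,\dots,B^\ell$, and then run
the given algorithm. At this point \eqref{post} holds for each component. The operators $C^i=n^HP_VB^iP_V$ satisfy
$|C^i|_\op\le\epsilon_n$, by Lemma \ref{tau}(i). Finally, observe the $\ell$ variables $W(g'^{\,i})$. Let $\cD'$ and $V'\subset V$
correspond to all these observations, and put $\widetilde C^i=P_{V'}C^iP_{V'}$.

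The subspace $V'$ is $\cD$-measurable and has codimension at most $\ell$ in $V$. Hence
$|C^i-\widetilde C^i|^2\le2\ell\epsilon_n^2$, and $\|I_2(C^i-\widetilde C^i)\|_2\to0$. Together with \eqref{G} and \eqref{post},
this gives
\begin{equation}\label{split}
\Upsilon_n=U_n+S_n+o_P(1),\qquad S_n^i=\tfrac12I_2(\widetilde C^i),
\end{equation}
where $U_n=n^H(c'+W(g')-\wF_n)$ is $\cD'$-measurable. Given $\cD'$, the vector $S_n$ is centered, with covariance
$\Sigma_n^{ij}=\frac12\langle\widetilde C^i,\widetilde C^j\rangle$. By Lemma \ref{clt},
\begin{equation}\label{cf}
E[e^{\mathrm iz\cdot S_n}|\cD']-e^{-z^\top\Sigma_nz/2}\to0\quad\text{in }L^1 .
\end{equation}
Moreover, $\codim V'\le k_n:=N+2l\ell+n+\ell$, and $k_n/n\to1$. By Lemma \ref{tau}(ii) and \eqref{spec},
\begin{equation}\label{cov}
(z^\top\Sigma_nz)^{1/2}\ge\Lambda_n(z):=n^H\tau_{k_n}(z\cdot B)\to\Lambda(z\cdot F)\quad\text{in }L^2 .
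\end{equation}

Suppose that $(W,\Upsilon_n)$ converges in law along a subsequence. From \eqref{split} and \eqref{cf},
\[
|E[e^{\mathrm it\Upsilon_n^i}]|\le E[e^{-t^2\Sigma_n^{ii}/2}]+o(1).
\]
The limit of the left side tends to $1$ as $t\to0$, so $\Sigma_n$ is tight. Then $S_n$ is tight, and so is $U_n$. Along a
further subsequence, $(W,U_n,\Sigma_n,\Upsilon_n)$ converges in law to some $(W,U,\Sigma,\Upsilon)$. If $\chi$ is a bounded
continuous function of $U$, $\Sigma$ and finitely many $\xi_i$, then \eqref{split} and \eqref{cf} imply
\[
E[\chi\,e^{\mathrm iz\cdot(\Upsilon-U)}]=E[\chi\,e^{-z^\top\Sigma z/2}].
\]
Thus $\Upsilon-U$ has law $N(0,\Sigma)$ given $(W,U,\Sigma)$. The convergence is joint with any fixed measurable function of
$W$, because such a function is a limit in probability of continuous ones. Hence \eqref{cov} gives
$z^\top\Sigma z\ge\Lambda(z\cdot F)^2$. If $\ell=1$, we write $\Sigma^{1/2}Z$ as $\Lambda Z'+(\Sigma-\Lambda^2)^{1/2}Z''$, with
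$(Z',Z'')$ standard Gaussian and independent of $(W,U,\Sigma)$, and we include the second term in $U$. This proves (i).

For (ii), fix $y>x$ and put $\psi(\lambda)=P(\lambda|Z|\le y)$, a continuous nonincreasing function on $[0,\infty)$ with
$\psi(0)=1$. Among intervals of given length, the symmetric one has the largest measure under a centered Gaussian law.
Therefore the second estimate of Lemma \ref{clt} and \eqref{cov} give, with $\Lambda_n=\Lambda_n(1)$,
\[
P(|U_n+S_n|\le y\,|\,\cD')\le\min\{1,\ \psi(\Lambda_n)+C\epsilon_n/\Lambda_n\},
\]
where the right side is $1$ if $\Lambda_n=0$. The right side converges in probability to $\psi(\Lambda)$, both on
$\{\Lambda>0\}$ and on $\{\Lambda=0\}$. We take expectations, use \eqref{split}, and let $y\downarrow x$.

\medskip\noindent
{\it Step 5: Proof of Theorem \ref{minimal}.} The limit of $n^H\cE_n$ follows from Step 2, \eqref{G}, \eqref{spec} and
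\eqref{low}.

Now let $E[\nu]\le n$, and fix $\varepsilon>0$ and an integer $L$. For large $n$, on the event
$\{(j-1)\varepsilon n\le\nu<j\varepsilon n\}$ we have $N+\nu\le\lfloor(j+1)\varepsilon n\rfloor$ and
$(j+1)\varepsilon\le\nu/n+2\varepsilon$. Applying \eqref{spec} for $j=1,\dots,L$ in \eqref{low}, we obtain
\[
n^H\|F-\wF\|_2\ge\big\|\Lambda\,(\nu/n+2\varepsilon)^{-H}\mathbf 1_{\{\nu<L\varepsilon n\}}\big\|_2-o(1),
\]
uniformly over the algorithms. Since $Hp=1-p/2$, H\"older's inequality shows that the norm on the right is at least
\[
(1+2\varepsilon)^{-H}\big(E[\Lambda^p\mathbf 1_{\{\nu<L\varepsilon n\}}]\big)^{1/p}.
\]
Also $P(\nu\ge L\varepsilon n)\le1/(L\varepsilon)$. Letting $n\to\infty$, then $L\to\infty$ and then $\varepsilon\to0$, we get the
lower bound for $\overline{\cE}_n$.

For the upper bound, let $0<\varepsilon<1$ and
\[
\theta(x)=(1-\varepsilon)\frac{x^p+\varepsilon}{E[\Lambda^p]+\varepsilon}.
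\]
Run the algorithm of Step 2 with $k=\lfloor n\,\theta(n^H\tau_n(B))\rfloor$. By \eqref{spec}, its expected cost divided by $n$
tends to $1-\varepsilon$. Since $\tau_k$ is monotone in $k$, \eqref{spec} also gives
$n^H\tau_k(B)\to\theta(\Lambda)^{-H}\Lambda$ in probability. The convergence holds in $L^2$, because these variables are
dominated by $n^H\tau_{\lfloor n\theta(0)\rfloor}(B)$, which converges in $L^2$. Using \eqref{alg} and $2-2Hp=p$, we conclude that
\[
\limsup_{n\to\infty}n^{2H}\overline{\cE}_n(F)^2\le E[\Lambda^2\theta(\Lambda)^{-2H}]
\le\Big(\frac{E[\Lambda^p]+\varepsilon}{1-\varepsilon}\Big)^{2H}E[\Lambda^p].
\]
As $\varepsilon\to0$, the right side tends to $(E[\Lambda^p])^{2/p}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{minimal}}

We return to equation \eqref{sve}. For $a\in L^2([0,T];\R^{m\times m})$, let $\cT_a$ be the symmetric operator on $\HH$ with
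kernel
\[
\cT_a(s,u)=a(s)(s-u)_+^\alpha+a(u)^\top(u-s)_+^\alpha .
\]
Applying \eqref{k2} in the variable $u$ to the first term, and taking the adjoint for the second, we get
\begin{equation}\label{Ta}
|Q\cT_aQ|\le CN^{-H}|a|_{L^2}.
\end{equation}
The aim of this section is the following proposition.

\begin{proposition}\label{AQ}
Under {\bf (H)}, the variable \eqref{F} is asymptotically quadratic with principal part $\cT_a$, where $a$ is the weight
\eqref{weight}.
\end{proposition}

\subsection{The Malliavin derivatives}
For all $q\ge2$ we have $X_t\in\mathbb D^{1,q}$, with norms bounded in $t$, and
\begin{equation}\label{DX}
D^j_sX_t=K(t-s)\sigma_j(X_s)+(\cL D^j_sX)_t .
\end{equation}
If the $\sigma_j$ also have bounded continuous second derivatives, then $X_t\in\mathbb D^{2,q}$, again with bounded norms, and
\begin{equation}\label{DDX}
D^2X_t=\gamma_t+\gamma_t^*+\sum_{j=0}^m\int_0^tK(t-r)\nabla^2\sigma_j(X_r)[DX_r,DX_r]\,dW_r^j+(\cL D^2X)_t .
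\end{equation}
Here $\gamma_t(s,j;u,k)=K(t-s)\nabla\sigma_j(X_s)D^k_uX_s$, and $*$ exchanges $(s,j)$ with $(u,k)$.

These facts are obtained as for diffusions. For the Picard iterates, the squared $L^q$ norms $\phi_n(t)$ of the first
derivatives satisfy $\phi_{n+1}(t)\le C+C\int_0^t(t-r)^{2\alpha}\phi_n(r)\,dr$, and so they are uniformly bounded. The same
inequality then holds for the second derivatives. A limit in $L^q$ of a bounded sequence of $\mathbb D^{k,q}$ belongs to
$\mathbb D^{k,q}$ \cite[Lemma 1.5.3]{Nu}, and \eqref{DX} and \eqref{DDX} follow by differentiating \eqref{sve}.

Put $Y_t=QDX_t$, and let $\sigma=(\sigma_1,\dots,\sigma_m)$. Since $Q$ is deterministic, \eqref{DX} gives
\begin{equation}\label{Yeq}
Y_t=Q[K(t-\cdot)\sigma(X_\cdot)]+(\cL Y)_t .
\end{equation}
By Lemma \ref{lin}, for all $q\ge2$,
\begin{equation}\label{Y}
\|Y\|_{q,0}+\|\cL Y\|_{q,H}\le CN^{-H}.
\end{equation}
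This estimate uses only the bound on the first derivatives of the coefficients.

\subsection{The singular part of the second derivative}
Define
\[
\Xi_t(s,j;u,k)=\Phi(t,s)\nabla\sigma_j(X_s)K(s-u)\sigma_k(X_s).
\]

\begin{proposition}\label{sing}
Suppose that the $\sigma_j$ have bounded continuous derivatives of orders one and two. Then, for all $q\ge2$,
\[
\lim_{N\to\infty}N^H\sup_{t\in[0,T]}\|Q(D^2X_t-\Xi_t-\Xi_t^*)Q\|_q=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{var}, $\Xi-\cL\Xi$ has kernel $K(t-s)\nabla\sigma_j(X_s)K(s-u)\sigma_k(X_s)$. Subtracting from \eqref{DDX}, we see that
$\Theta_t=Q(D^2X_t-\Xi_t-\Xi_t^*)Q$ solves
\[
\Theta_t=Q(\omega_t+\omega_t^*)Q+\sum_{j=0}^m\int_0^tK(t-r)\nabla^2\sigma_j(X_r)[Y_r,Y_r]\,dW^j_r+(\cL\Theta)_t,
\]
where $\omega$ is the adapted process
\[
\omega_t(s,j;u,k)=K(t-s)\nabla\sigma_j(X_s)\big(D_u^kX_s-K(s-u)\sigma_k(X_s)\big).
\]
By \eqref{Y}, the sum of integrals is $O(N^{-2H})$ in the norm $\|\cdot\|_{q,0}$. In view of Lemma \ref{lin}(ii), it remains to
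prove that
\begin{equation}\label{omega}
\|Q\omega Q\|_{q,0}=o(N^{-H}).
\end{equation}

We first apply $Q$ in the variable $u$. From \eqref{Yeq} and the formula for $Q$ as an average,
\[
Q\big[DX_s-K(s-\cdot)\sigma(X_s)\big]=U_s+\varrho_s,
\]
where
\begin{align*}
U_s(u)&=K(s-u)\,(Q[\sigma(X_\cdot)])(u)+(\cL Y)_s(u),\\
\varrho_s(u)&=\Av_{u'}\big[(K(s-u)-K(s-u'))(\sigma(X_{u'})-\sigma(X_s))\big].
\end{align*}
The second projection will make the first term small. The second term is small already.

\medskip\noindent
{\it The term $U$.} We have $\|(Q[\sigma(X_\cdot)])(u)\|_q\le CN^{-H}$, uniformly in $u$. Hence \eqref{k1}, Minkowski's inequality
and \eqref{Y} show that $U$, as a process in $s$ with values in $\R^d\otimes\HH$, satisfies $\|U\|_{q,H}\le CN^{-H}$ for all $q$.
Since $\nabla\sigma_j$ is bounded and Lipschitz,
\[
\|\nabla\sigma_j(X)U\|_{q,H}\le C\|U\|_{2q,H}\le CN^{-H}.
\]
Lemma \ref{lin}(iii), applied in the variable $s$, shows that $U$ contributes $O(N^{-2H})$ to \eqref{omega}.

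\medskip\noindent
{\it The term $\varrho$.} By Minkowski's inequality,
\[
\|\varrho_s\|_q^2\le C\int_0^T\Av_{u'}\big[|K(s-u)-K(s-u')|^2|s-u'|^{2H}\big]du .
\]
Fix $\eta>0$. By \eqref{k2}, the region $|s-u'|\le\eta$ contributes at most $C\eta^{2H}N^{-2H}$. The kernel is Lipschitz outside
$(-\eta/2,\eta/2)$, so for large $N$ the region $|s-u'|>\eta$ contributes at most $C_\eta N^{-2}$. As $H<1$ and $\eta$ is arbitrary,
$\|\varrho\|_{q,0}=o(N^{-H})$. The projection in the variable $s$ is a contraction and $K$ is square integrable, so the contribution
of $\varrho$ to \eqref{omega} is at most $C\|\varrho\|_{q,0}$. This proves \eqref{omega}.
\end{proof}

\subsection{Proof of Proposition \ref{AQ} for smooth data}
Assume that the $\sigma_j$ are as in Proposition \ref{sing}, and that $\varphi$ is of class $C^2$ with derivatives of polynomial
growth. Then $F\in\mathbb D^{2,2}$ and
\[
QD^2FQ=\sum_{i=1}^J\nabla_i\varphi(\bX)\,QD^2X_{t_i}Q+\nabla^2\varphi(\bX)[QD\bX,QD\bX].
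\]
The last term is $O(N^{-2H})$ in $L^2$, by \eqref{Y}. In the first, Proposition \ref{sing} allows us to replace $D^2X_{t_i}$ by
$\Xi_{t_i}+\Xi_{t_i}^*$, with an error $o(N^{-H})$.

The kernel $\sum_i\nabla_i\varphi(\bX)\Xi_{t_i}$ equals $a(s)(s-u)_+^\alpha$ plus finitely many terms $b(s)(s-u)_+^\beta$, with
$\alpha<\beta<\frac12$ and $b\in L^2(\Omega\times[0,T])$. These come from the coordinates whose exponent exceeds $\alpha$. By
\eqref{k2}, their compressions by $Q$ are $O(N^{-\beta-1/2})$. Therefore
\[
N^H\|Q(D^2F-\cT_a)Q\|_2\to0 .
\]
On the other hand, $E[\cT_a|\cG_N]=\cT_{E[a|\cG_N]}$. By \eqref{Ta} and martingale convergence,
\[
N^H\|Q(\cT_a-E[\cT_a|\cG_N])Q\|_2\le C\|a-E[a|\cG_N]\|_{L^2(\Omega\times[0,T])}\to0 .
\]
Now \eqref{d2} gives $N^H\delta_N(F,\cT_a)\to0$.

\subsection{Proof of Proposition \ref{AQ} under (H)}
Let $\sigma_j^\varepsilon$ and $\varphi^\varepsilon$ be standard mollifications, and mark with $\varepsilon$ the objects built from
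them. The previous subsection applies to $F^\varepsilon=\varphi^\varepsilon(\bX^\varepsilon)$. We have
$|\sigma_j^\varepsilon-\sigma_j|\le C\varepsilon$. The derivatives $\nabla\sigma_j^\varepsilon$ are uniformly bounded and converge to
$\nabla\sigma_j$ locally uniformly. The gradients $\nabla\varphi^\varepsilon$ are bounded by a fixed polynomial and converge locally
uniformly on the open set in {\bf (H)}. Applying the chain rule to $\varphi^\varepsilon(\bX)$ and using that $D$ is closed, we get
$F\in\mathbb D^{1,2}$ and $DF=\nabla\varphi(\bX)D\bX$.

All the following limits are taken as $\varepsilon\to0$ and hold for every $q\ge2$. The iteration in the proof of Lemma
\ref{lin}(ii) gives $\|X^\varepsilon-X\|_{q,0}\to0$, and then Lemma \ref{lin}(i) gives $\|X^\varepsilon-X\|_{q,H}\to0$. By
Kolmogorov's criterion, $X^\varepsilon\to X$ uniformly on $[0,T]$, in probability. Hence the bounded variables
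\[
\zeta_\varepsilon=\max_j\sup_{s,t\in[0,T]}\sup_{\theta\in[0,1]}
\big|\nabla\sigma_j^\varepsilon(\theta X^\varepsilon_t+(1-\theta)X^\varepsilon_s)-\nabla\sigma_j(\theta X_t+(1-\theta)X_s)\big|
\]
tend to zero in $L^q$. Writing the increments of $\sigma^\varepsilon(X^\varepsilon)$ and $\sigma(X)$ as integrals over $\theta$, we obtain
\[
\|\sigma^\varepsilon(X^\varepsilon)-\sigma(X)\|_{q,H}\le C\big(\varepsilon+\|X^\varepsilon-X\|_{q,H}+\|\zeta_\varepsilon\|_{2q}\big)\to0 .
\]
By \eqref{Yeq},
\[
Y^\varepsilon_t-Y_t=Q\big[K(t-\cdot)(\sigma^\varepsilon(X^\varepsilon_\cdot)-\sigma(X_\cdot))\big]
+((\cL^\varepsilon-\cL)Y^\varepsilon)_t+(\cL(Y^\varepsilon-Y))_t .
\]
The bound \eqref{Y} is uniform in $\varepsilon$, so the second term on the right has $L^q$ norm at most
$C\|\zeta_\varepsilon\|_{2q}N^{-H}$. Lemma \ref{lin} gives $\sup_NN^H\|Y^\varepsilon-Y\|_{q,0}\to0$. Since also
$\nabla\varphi^\varepsilon(\bX^\varepsilon)\to\nabla\varphi(\bX)$ in $L^q$, we conclude that
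\begin{equation}\label{stab}
\sup_NN^H\|QD(F^\varepsilon-F)\|_2\to0 .
\end{equation}

By \eqref{var}, the function $\Phi(t,\cdot)v_{jk}(X_\cdot)$ solves the linear equation with input $K(t-\cdot)v_{jk}(X_\cdot)$, and
$\|v^\varepsilon_{jk}(X^\varepsilon)-v_{jk}(X)\|_{q,0}\to0$. The same subtraction of linear equations shows that $a^\varepsilon\to a$ in
$L^2(\Omega\times[0,T])$. Finally, by \eqref{d1} and \eqref{Ta},
\[
N^H\delta_N(F,\cT_a)\le N^H\delta_N(F^\varepsilon,\cT_{a^\varepsilon})+2N^H\|QD(F^\varepsilon-F)\|_2
+C\|a^\varepsilon-a\|_{L^2(\Omega\times[0,T])}.
\]
We let $N\to\infty$ and then $\varepsilon\to0$, using \eqref{stab}. This proves Proposition \ref{AQ}. \qed

\subsection{Conclusion}
By Lemma \ref{weyl} and dominated convergence, $n^H\tau_n(\cT_a)$ converges in $L^2$ to the variable $\Lambda$ of \eqref{Lambda}.
The weight $a$ depends linearly on $\varphi$, so this applies to every linear combination of $F^1,\dots,F^\ell$. Together with
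Proposition \ref{AQ}, this verifies the hypotheses of Theorem \ref{abstract}, and Theorems \ref{main} and \ref{minimal} follow. \qed

\section{Proof of Corollary \ref{cor}}

We have $M=\cos\vartheta\,(a+a^\top)-\mathrm i\sin\vartheta\,(a-a^\top)$, where $\sin\vartheta>0$, and $\cos\vartheta=0$ only for
$\alpha=0$. Thus, if $\alpha\ne0$, then $\Lambda=0$ exactly when $a=0$ almost everywhere. If $\alpha=0$, then $\Lambda=0$ exactly when
$a=a^\top$ almost everywhere.

\medskip\noindent
{\it Proof of (i).} Here $a(s)=\Phi(T,s)(\sigma\sigma')(X_s)$. If $\sigma$ is constant, then $a=0$ and $X_T-x_0$ is a Wiener integral. If
$\sigma(x_0)=0$, then $X\equiv x_0$ and again $a=0$.

Conversely, suppose that $\Lambda=0$ almost surely and $\sigma(x_0)\ne0$. There is no drift, so the conditional expectation of
$\Phi(T,s)$ given $(W_r)_{r\le s}$ is $(T-s)^\alpha$. Therefore $(\sigma\sigma')(X_s)=0$ almost surely for almost every $s$, and by
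continuity for all $s$ at once. The range of the path $X$ is an interval on which $\sigma^2$ has zero derivative. Hence
$\sigma(X_s)=\sigma(x_0)$ for all $s$. Then $X_T$ is a nondegenerate Gaussian variable with $\sigma(X_T)=\sigma(x_0)$, and $\sigma$ is
constant. The last assertion of (i) follows from Theorem \ref{main}(ii).

\medskip\noindent
{\it Proof of (ii).} Suppose that $\Lambda(X_T^i)=0$ almost surely for all $i$. Then $\Phi(T,s)w_{jk}(X_s)=0$ almost surely for almost
every $s$. By \eqref{Phi}, the $i$th row of $\Phi(T,s)-K(T-s)$ has $L^2$ norm at most
\[
C\Big(\int_s^T(T-r)^{2\alpha_i}(r-s)^{2\alpha}dr\Big)^{1/2}\le C(T-s)^{\alpha_i+H}.
\]
So $K(T-s)^{-1}\Phi(T,s)$ converges in $L^2$ to the identity as $s\uparrow T$. It follows that $w_{jk}(X_T)=0$ almost surely, for all
$j$ and $k$. \qed

\section{Appendix}

The first lemma is the normal approximation for a quadratic form with small eigenvalues.

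\begin{lemma}\label{clt}
Let $B$ be a deterministic symmetric operator of finite rank, $S=\frac12I_2(B)$ and $s^2=\frac12|B|^2$. Then, with an absolute constant $C$,
\[
|E[e^{\mathrm iS}]-e^{-s^2/2}|\le C|B|_\op,\qquad
\sup_x|P(S\le x)-P(sZ\le x)|\le C|B|_\op/s\quad(s>0).
\]
\end{lemma}

\begin{proof}
We have $S=\frac12\sum_k\beta_k(\eta_k^2-1)$, where the $\beta_k$ are the eigenvalues of $B$ and the $\eta_k$ are independent standard
Gaussian variables. The second estimate is the Berry--Esseen inequality for this sum. For the first, we may assume that $|B|_\op$ is
small. Then
\[
E[e^{\mathrm iS}]=\prod_ke^{-\mathrm i\beta_k/2}(1-\mathrm i\beta_k)^{-1/2}=e^{-s^2/2+w},\qquad |w|\le C|B|_\op s^2\le s^2/4 .
\]
The difference is therefore at most $|w|e^{-s^2/4}\le C|B|_\op$.
\end{proof}

The second lemma is a Weyl law of the type established by Birman and Solomyak \cite{BS} for weakly singular kernels. We give a direct
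proof in the form that we need.

\begin{lemma}\label{weyl}
Let $a\in L^2([0,T];\R^{m\times m})$ be deterministic, and let $\Lambda[a]$ be the number defined by \eqref{Lambda}. Then
$n^H\tau_n(\cT_a)\le C|a|_{L^2}$ for $n\ge1$, and $n^H\tau_n(\cT_a)\to\Lambda[a]$.
\end{lemma}

\begin{proof}
By Lemma \ref{tau}(ii), $\tau_n(B)\le|Q_NBQ_N|$ for $n\ge N$. The bound follows from \eqref{Ta} and $|\cT_a|\le C|a|_{L^2}$. For the
limit, we compare $\cT_a$ with an operator that can be diagonalized.

\medskip\noindent
{\it Step 1: A periodic model.} Let $b$ be a step function, equal to $b_i$ on the dyadic intervals $I_i\subset[0,T]$ of some fixed length
$L$. Let $\chi$ be a smooth function that equals $1$ on $(-\infty,L/4]$ and $0$ on $[L/2,\infty)$. Put $\kappa(t)=\chi(t)t_+^\alpha$, and let
$\kappa^\circ$ be its $L$-periodization. Define
\[
\mathcal V(s,u)=\sum_ib_i\mathbf 1_{I_i}(s)\mathbf 1_{I_i}(u)\kappa^\circ(s-u),\qquad \cT^\circ=\mathcal V+\mathcal V^*,
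\]
and $\mathcal R(s,u)=b(s)(s-u)_+^\alpha-\mathcal V(s,u)$.

If $s$ is interior to some $I_i$, then $u\mapsto\mathcal R(s,u)$ is Lipschitz on each of the intervals, because the singularities at $u=s$
cancel. Hence $N^H|Q\mathcal R(s,\cdot)|\to0$. These quantities are also bounded uniformly in $s$ and in large $N$. Indeed, $\kappa$
satisfies \eqref{k2} with $\beta=\alpha$, and $Q$ commutes with multiplication by $\mathbf 1_{I_i}$. By dominated convergence,
\begin{equation}\label{model}
N^H|Q(\cT_b-\cT^\circ)Q|\to0 .
\end{equation}

\medskip\noindent
{\it Step 2: The spectrum of the model.} Let $\widehat\kappa(x)=\int\kappa(t)e^{-\mathrm ixt}dt$. For $x\in(2\pi/L)\mathbb Z$, the
complexification of $\cT^\circ$ acts on the functions $\mathbf 1_{I_i}(s)e^{\mathrm ixs}w$, $w\in\mathbb C^m$, through the Hermitian matrix
\[
\widehat\kappa(x)\,b_i+\overline{\widehat\kappa(x)}\,b_i^\top .
\]
The matrices for $x$ and $-x$ are complex conjugates and have the same eigenvalues. For $x>0$, the Fourier transform of $t_+^\alpha$ is
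$\Gamma(\alpha+1)e^{-\mathrm i\vartheta}x^{-\alpha-1}$, and $(1-\chi(t))t_+^\alpha$ has an integrable second derivative. So
\[
\widehat\kappa(x)=\Gamma(\alpha+1)e^{-\mathrm i\vartheta}x^{-\alpha-1}+O(x^{-2}),\qquad x\to+\infty .
\]
Each eigenvalue $\beta$ of $M_i=e^{-\mathrm i\vartheta}b_i+e^{\mathrm i\vartheta}b_i^\top$ thus gives rise to eigenvalues
$\Gamma(\alpha+1)|x|^{-\alpha-1}(\beta+o(1))$ of $\cT^\circ$. Counting the frequencies $x$, we find that the number of eigenvalues of
$\pm\cT^\circ$ above $\lambda$ is $(c_\pm+o(1))\lambda^{-p}$ as $\lambda\to0$, where
\[
c_\pm=\frac{\Gamma(\alpha+1)^p}{\pi}\sum_iL\,\tr(M_i)_\pm^p .
\]
Equivalently, $\lambda_k^\pm(\cT^\circ)=(c_\pm^{\alpha+1}+o(1))k^{-\alpha-1}$. Summing the squares over $k>n$ gives
\[
n^{2H}\tau_n(\cT^\circ)^2\to\frac{c_+^{2H+1}+c_-^{2H+1}}{4H}=\Lambda[b]^2 .
\]

\medskip\noindent
{\it Step 3: General weights.} By \eqref{Ta} and \eqref{model}, $\limsup_kk^H\tau_k(\cT_a-\cT^\circ)\le C|a-b|_{L^2}$. For
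$0<\varepsilon<1$ and $k=\lfloor\varepsilon n\rfloor$, Lemma \ref{tau}(iii) gives
\[
\tau_{n+k}(\cT^\circ)-\tau_k(\cT_a-\cT^\circ)\le\tau_n(\cT_a)\le\tau_{n-k}(\cT^\circ)+\tau_k(\cT_a-\cT^\circ).
\]
Therefore every limit point of $n^H\tau_n(\cT_a)$ lies between
\[
(1+\varepsilon)^{-H}\Lambda[b]-C\varepsilon^{-H}|a-b|_{L^2}\quad\text{and}\quad
(1-\varepsilon)^{-H}\Lambda[b]+C\varepsilon^{-H}|a-b|_{L^2}.
\]
The map $M\mapsto\tr M_\pm^p$ is continuous and bounded by $C|M|^p$ with $p<2$, so $\Lambda[\cdot]$ is continuous on $L^2$. We let $b\to a$
in $L^2$ and then $\varepsilon\to0$.
\end{proof}

\end{document}
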